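\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\code}[1]{\langle #1\rangle}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{On Hilbert's tenth problem over Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{Mat}, Matiyasevich completed the work of Davis, Putnam and Robinson \cite{DPR} and showed that the Diophantine sets of integers are the computably enumerable ones. We prove the corresponding theorem for polynomial equations whose unknowns range over the middle-third Cantor set, or over any Cantor set defined by missing digits: the Diophantine subsets of $\R^n$ are the effectively closed ones. In particular, no algorithm decides whether a polynomial with integer coefficients has a zero with coordinates in the Cantor set. The method is to store a whole sequence of integers in the digits of one real number, in such a way that a single real multiplication performs infinitely many integer multiplications. As an application, we determine every level of the quantifier hierarchy of the real field expanded by such a Cantor set.

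\subsection{Missing digit sets}
Let $b\geq 3$ be an integer and let $D\subset\{0,\dots,b-1\}$ satisfy $2\leq |D|\leq b-1$. The associated \emph{missing digit set} is
\begin{equation}
K=K(b,D)=\Big\{\sum_{n\geq 1}d_nb^{-n} : d_n\in D\Big\}.
\end{equation}
The middle-third Cantor set is $K(3,\{0,2\})$. We fix $K$ throughout the paper.

Some polynomial equations over $K$ are easy to solve. For instance, every point of $[0,2]$ is a sum of two points of the middle-third set, and Athreya, Reznick and Tyson showed in \cite{ART} that every point of $[0,1]$ is of the form $x^2y$ with $x,y$ in this set. Other equations are very hard: Mahler asked in \cite{Mah} whether the middle-third set contains an irrational algebraic number. \emph{Hilbert's tenth problem over $K$} asks for an algorithm that decides, given $m$ and $P\in\Z[y_1,\dots,y_m]$, whether $P$ has a zero in $K^m$.

\subsection{Decision problems over the reals}
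The first-order theory of the ordered field $\R$ is decidable by Tarski's theorem \cite{Tar}, and van den Dries showed in \cite{vdD} that it remains so after adding a predicate for the powers of $2$. The theory of $(\R,<,+,K)$ is decidable as well, because $K$ and the graph of addition are recognised by B\"uchi automata reading base $b$ expansions (see \cite{BRW}).

With both multiplication and $K$ the situation changes. Fornasiero, Hieronymi and Miller showed in \cite{FHM} that an expansion of the real field defines $\Z$ as soon as it defines a bounded nowhere dense subset of $\R$ of positive Minkowski dimension. So the full first-order theory of $(\R,<,+,\cdot,K)$ is undecidable. Their argument uses alternating quantifiers and gives no information on the solvability of equations. We know of no earlier result that settles the existential fragment.

Two other undecidability results are close to our problem. Dube \cite{Dub} proved that intersection problems for attractors of affine iterated function systems in the plane are undecidable. There the fractal is part of the input and carries the computation. Je\.z and Okhotin \cite{JO} proved that equations between sets of integers, with sumsets and Boolean operations, are computationally universal. A sumset resembles the product of two real numbers written in base $b$, but it has no carries.

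\subsection{Diophantine sets and effectively closed sets}
We say that $X\subset\R^n$ is \emph{Diophantine over $K$} if there exists a polynomial $P\in\Z[x_1,\dots,x_n,y_1,\dots,y_m]$ such that
\begin{equation}\label{EqDiophantine}
X=\{x\in\R^n : P(x,y)=0\text{ for some }y\in K^m\}.
\end{equation}
A subset of $\R^n$ is \emph{effectively closed} if its complement is the union of a computably enumerable family of open boxes with rational vertices. By compactness of $K$, every Diophantine set is effectively closed. Our main result is the converse.

\begin{bigthm}\label{ThmA}
Let $K$ be a missing digit set. A subset $X\subset\R^n$ is Diophantine over $K$ if and only if it is effectively closed. In that case, a polynomial $P$ of degree $\leq 4$ satisfying \eqref{EqDiophantine} can be computed from an enumeration of the complement of $X$.
\end{bigthm}

This gives a negative solution to Hilbert's tenth problem over $K$. Recall that a set of integers is $\Pi^0_1$ if its complement is computably enumerable.

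\begin{bigthm}\label{ThmB}
The set of polynomials with integer coefficients having a zero with all coordinates in $K$ is $\Pi^0_1$-complete, hence undecidable. Moreover, there is a single polynomial $P(t,y_1,\dots,y_m)$ of degree $\leq4$ such that the set of $t\in\N$ for which $P(t,\cdot)$ has a zero in $K^m$ is $\Pi^0_1$-complete.
\end{bigthm}

Over $\Z$ one can enumerate the solvable equations. Over $K$ it is the unsolvable ones that can be enumerated.

\subsection{Definable sets}
A subset of $\R^n$ is \emph{effectively $F_\sigma$} if it is the union of a sequence of sets that are effectively closed, uniformly in the index.

\begin{bigthm}\label{ThmC}
Consider the structure $(\R,<,+,\cdot,0,1,K)$.
\begin{enumerate}
\item The sets defined by existential formulas without parameters are the effectively $F_\sigma$ sets. The existential theory is $\Sigma^0_2$-complete.
\item The sets defined by existential formulas with real parameters are the $F_\sigma$ sets.
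\item For $j\geq1$, the sets defined with real parameters by $j+1$ alternating blocks of quantifiers, starting with an existential block, are the projective sets of class $\boldsymbol\Sigma^1_j$.
\end{enumerate}
\end{bigthm}

In particular $\Z$ and $\Q$ have existential definitions. This sharpens the conclusion of \cite{FHM} for missing digit sets.

\subsection{Discussion on the assumptions of Theorem \ref{ThmA}}
If $|D|=1$ or $|D|=b$, then $K$ is semialgebraic and Tarski's theorem applies. So the condition on $D$ is necessary. The polynomial $P$ that we construct is a sum of squares of polynomials of degree $\leq2$. Thus systems of quadratic equations over $K$ are undecidable, while linear systems are decidable by \cite{BRW}.

The theorem does not hold for all Cantor sets: Friedman, Kurdyka, Miller and Speissegger constructed in \cite{FKMS} a Cantor set from which $\Z$ cannot be defined at all. We do not treat self-similar sets with other contraction ratios, or sets defined by continued fractions. Our equations have many unknowns and we obtain nothing on Mahler's question.

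\subsection*{Plan of the paper}
The first part sets up the coding. In \S\ref{SecQuadratic} we reduce to the digits $0,1$ in an arbitrarily large base. In \S\ref{SecConstants} we characterise some lacunary numbers by quadratic equations, and use them to cut an expansion into pieces. In \S\ref{SecSequences} we express the termwise sum, the termwise product and the shift of integer sequences. The carries in a real multiplication cannot be controlled, but they can be confined to zones of digits which we then discard. In \S\ref{SecLink} we relate an arbitrary real number to the sequence of its truncations. In the second part we prove Theorem \ref{ThmA} by running a register machine along these sequences (\S\ref{SecProofA}), deduce Theorems \ref{ThmB} and \ref{ThmC} (\S\ref{SecProofBC}) and give examples (\S\ref{SecExamples}).

Several ingredients have classical origins. Lemma \ref{LemConstants} rests on the congruence $T^2\equiv T-x \bmod 2$ for $T=\sum_k x^{2^k}$, familiar from the theory of automatic sequences. Coding the run of a register machine by blocks of digits, and selecting digits by masks, is the technique of Jones and Matiyasevich \cite{JM} for finite computations. In \S\ref{SecLink} we split a real number into summands with long runs of zeros, as Erd\H os does in \cite{Erd}.

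\part{Digits and sequences}

In this part we show that conditions on infinite sequences of integers can be expressed by finitely many quadratic equations over $K$. We write $\N=\{0,1,\dots\}$. For an integer $B\geq3$ we set $C_B=K(B,\{0,1\})$.

\section{Quadratic relations}\label{SecQuadratic}
We introduce the class of relations that we work with, and show that it contains $C_B$ for arbitrarily large $B$.

\begin{dfn}
A subset $X\subset\R^n$, or the corresponding relation, is \emph{quadratic} if there exist $P_1,\dots,P_r\in\Q[x,y]$ of degree $\leq2$ such that
\[
X=\{x\in\R^n : P_1(x,y)=\dots=P_r(x,y)=0\text{ for some }y\in K^m\}.
\]
A real number $\theta$ is a \emph{constant} if $\{\theta\}$ is quadratic.
\end{dfn}

Taking a sum of squares and clearing denominators, we see that a quadratic set satisfies \eqref{EqDiophantine} with $\deg P\leq4$. Replacing $D$ by $D-\min D$ translates $K$ by a rational number and does not change the quadratic sets. So we assume from now on that $0\in D$, and we set $\Delta=\max D\geq1$.

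\begin{lemma}\label{LemClosure}
Quadratic relations are stable under conjunction, under rational affine substitutions, and under existential quantification over a compact interval with rational endpoints.
\end{lemma}

\begin{proof}
The first two assertions are clear. The sum of $b-1$ copies of $C_b$ is $[0,1]$. Since $\Delta C_b\subset K\subset[0,\Delta/(b-1)]$, the sum of $b-1$ copies of $K$ is $[0,\Delta]$. A variable ranging over a compact rational interval can therefore be replaced by a rational affine function of $b-1$ variables ranging over $K$.
\end{proof}

We use this lemma without further mention. All auxiliary unknowns below are bounded. A constant is treated as an unknown subject to its defining relation, so the product of a constant and an unknown counts as a term of degree $2$.

\begin{prop}\label{PropTwoDigits}
For every large enough $m$, the set $C_B$ with $B=b^m$ is quadratic.
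\end{prop}

\begin{proof}
Let $\widetilde K$ be the image of $K$ in $\R/\Z$, and write $\|t\|$ for the distance from $t$ to $\Z$. The set $\widetilde K$ is closed, stable under multiplication by $b$, and different from $\R/\Z$ because a digit is missing. The set
\[
\Sigma=\{t\in\R/\Z:\widetilde K+t\subset\widetilde K\}
\]
is a closed subsemigroup of $\R/\Z$, hence a subgroup. It is contained in $\widetilde K$, so it is finite. Its elements permute the gaps of $\widetilde K$. A point of $K$ with infinitely many nonzero digits is the increasing limit of its truncations, which lie in $K$. So the right endpoint of a gap has a terminating expansion. It follows that $\Sigma$ is killed by $N=b^s$ for some $s\geq0$. By compactness, there exists $L\geq s+1$ such that for all $t\in\R/\Z$,
\begin{equation}\label{EqStabiliser}
\operatorname{dist}(t+\kappa,\widetilde K)\leq b^{-L}\ \text{ for all }\kappa\in\widetilde K
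\quad\Longrightarrow\quad \|Nt\|<\frac1{2b}.
\end{equation}

Let $m$ be large and $B=b^m$. Let $\mathcal C$ be the finite set of rational numbers $c=\sum_{n\geq1} c_nb^{-n}$ whose digits belong to $D$, are periodic of period $m$, and satisfy $c_m=0$ and
\begin{equation}\label{EqGuard}
(c_{g+1},c_{g+2},c_{g+3},c_{g+4})=(\Delta,0,\Delta,0)\quad\text{for some } s\leq g\leq m-L-4.
\end{equation}
The set
\[
Y=\{x : |x|\leq 1/(2N)\text{ and } x+c\in K\text{ for all }c\in\mathcal C\}
\]
is quadratic. For a sequence $e=(e_k)_{k\geq1}$ of integers with $|e_k|\leq b^L$, set $x(e)=N^{-1}\sum_k e_kB^{-k}$.

We first show that every $x\in Y$ is of the form $x(e)$. Let $j\geq0$ have its residue modulo $m$ in $[0,m-L-1]$. Any word of $D^L$ occurs at the positions $j+1,\dots,j+L$ of some $c\in\mathcal C$, since for large $m$ there is room for \eqref{EqGuard} elsewhere in the period. As $b^jx+b^jc\in\widetilde K$, we get from \eqref{EqStabiliser} that $Nb^jx\equiv\rho_j \bmod 1$ for a real number $\rho_j$ with $|\rho_j|<1/(2b)$. For two consecutive such indices we have $\rho_{j+1}=b\rho_j$. Therefore $|\rho_{km}|<b^L/(2B)$ for all $k\geq0$. Moreover $\rho_0=Nx$. The integers $e_k=B\rho_{(k-1)m}-\rho_{km}$ then satisfy $|e_k|\leq b^L$ and $x=x(e)$.

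Next, fix $c\in\mathcal C$ and $g$ as in \eqref{EqGuard}. After its first $g+2$ digits, the expansion of $c$ repeats a word of length $m$ which begins and ends with $\Delta,0$. Let $\gamma$ be the integer with these $m$ digits. Adding $x(e)$ replaces the $k$-th copy of $\gamma$ by $\gamma+e_kb^{g+2-s}$. The added term is divisible by $b^2$ and has absolute value at most $b^{m-2}$. So the new integer still lies in $[0,B)$ and still ends with the digits $\Delta,0$. We obtain an expansion of $x(e)+c$ which is not eventually constant, hence is its only expansion. Thus $x(e)+c\in K$ if and only if, for every $k$, the digits of $\gamma+e_kb^{g+2-s}$ belong to $D$.

For large $m$ we always have $|x(e)|\leq1/(2N)$. We conclude that
\[
Y=\{x(e): e_k\in\mathcal E\text{ for all }k\}
\]
for some set of integers $\mathcal E\subset[-b^L,b^L]$. This set contains $0$, and it contains $N\Delta$ because $c_m=0$ for all $c\in\mathcal C$. Let $e'<e''$ be its two smallest elements, and let $r=(e'+e'')/(N(B-1))$. If $B>4b^L+1$, the equation $x(e)+x(f)=r$ is equivalent to $e_k+f_k=e'+e''$ for all $k$. Hence
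\[
\{x\in Y: r-x\in Y\}=\{x(e):e_k\in\{e',e''\}\text{ for all }k\}.
\]
This quadratic set is the image of $C_B$ under an invertible rational affine map.
\end{proof}

For the rest of this part we fix $B\geq9$ such that $C:=C_B$ is quadratic. All expansions are now in base $B$. The systems of equations that we construct depend computably on $B$.

\section{Lacunary constants and masks}\label{SecConstants}
We use multiplication to characterise a family of lacunary numbers. They serve as rulers which mark positions in an expansion. For an integer $c\geq1$ and $Q=2^q$ with $q\geq1$, set
\begin{equation}
\theta(c,Q)=\sum_{k\geq0}B^{-cQ^k}.
\end{equation}

\begin{lemma}\label{LemConstants}
The number $\theta(c,Q)$ is a constant.
\end{lemma}

\begin{proof}
Consider the system in the unknowns $\theta_0,\dots,\theta_q,\eta_0,\dots,\eta_{q-1}\in C$ given by
\begin{equation}\label{EqTheta}
\theta_i^2=\theta_{i+1}+2\eta_i\quad(0\leq i<q),\qquad \theta_0=\theta_q+B^{-c}.
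\end{equation}
The sums $Q^k+Q^l$ with $k<l$ are pairwise distinct, so there is a solution with $\theta_i=\theta(2^ic,Q)$. We show that the $\theta_i$ are unique.

Suppose that $(\theta_i,\eta_i)$ and $(\theta_i',\eta_i')$ are two solutions with $(\theta_i)\neq(\theta'_i)$. Let $n$ be the least position at which the digits of $\theta_i$ and $\theta_i'$ differ for some $i$. By the last equation, $\theta_0$ and $\theta_0'$ differ at the same positions as $\theta_q$ and $\theta_q'$. So there exists $0\leq j<q$ such that $\theta_{j+1}$ and $\theta'_{j+1}$ differ at the position $n$. The numbers $\theta_{j+1}+2\eta_j$ and $\theta'_{j+1}+2\eta'_j$ have digits in $\{0,1,2,3\}$, and their $n$-th digits have different parities. Looking at the first position where they differ, we get
\[
|\theta_j^2-\theta_j'^2|\geq\Big(1-\frac3{B-1}\Big)B^{-n}\geq\frac58B^{-n}.
\]
On the other hand, $\theta_j$ and $\theta_j'$ agree before the position $n$, so
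\[
|\theta_j^2-\theta_j'^2|=(\theta_j+\theta_j')\,|\theta_j-\theta_j'|\leq\frac2{B-1}\cdot\frac{B}{B-1}B^{-n}\leq\frac9{32}B^{-n}.
\]
This is a contradiction.
\end{proof}

For a set $M$ of positive integers, we say that $\xi$ is \emph{supported on $M$} if $\xi=\sum_{n\in M}\xi_nB^{-n}$ with $\xi_n\in\{0,\dots,B-1\}$. For integers $\alpha\leq\beta$, we write $(\alpha,\beta]$ for the set of integers $n$ with $\alpha<n\leq\beta$. We will use two elementary facts.
\begin{enumerate}
\item[(S)] A nonnegative integer multiple of $B^{-\beta}$ which is smaller than $B^{-\alpha}$ is supported on $(\alpha,\beta]$.
\item[(U)] Suppose that $M_1,\dots,M_r$ are disjoint and that their union misses infinitely many positions. Then a real number has at most one decomposition $\xi_1+\dots+\xi_r$ with $\xi_i$ supported on $M_i$.
\end{enumerate}
The second holds because a number has at most one expansion with infinitely many zero digits.

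\begin{dfn}
A \emph{mask} is a set of positive integers which, up to finitely many elements, is a finite disjoint union of sets of the form $\bigcup_{k\geq0}(\alpha Q^k,\beta Q^k]$, where $Q\geq 2$ is a power of $2$ and $1\leq\alpha<\beta\leq\alpha Q$ are integers.
\end{dfn}

\begin{lemma}\label{LemMask}
If $M$ is a mask, the set of numbers supported on $M$ is quadratic.
\end{lemma}

\begin{proof}
Set $[M]=\sum_{n\in M}B^{-n}$. If $M=\bigcup_{k}(\alpha Q^k,\beta Q^k]$, then
\[
[M]=\frac{\theta(\alpha,Q)-\theta(\beta,Q)}{B-1}.
\]
So $[M]$ is a constant for every mask, by Lemma \ref{LemConstants}. An element $y\in C$ is supported on $M$ if and only if $[M]-y\in C$, since adding two elements of $C$ produces no carry. The numbers supported on $M$ are the sums of $B-1$ such elements.
\end{proof}

\section{Sequences of integers}\label{SecSequences}
We code sequences of integers by real numbers and show that the basic operations on sequences are quadratic. Set
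\begin{equation}
w_{-1}=0,\qquad w_k=8^k\quad(k\geq0).
\end{equation}

\begin{dfn}
A sequence of integers $a=(a_k)_{k\geq0}$ is \emph{admissible} if $0\leq a_k<B^{w_k}$ for all $k$. Its \emph{code} is
\[
\code a=\sum_{k\geq0}a_kB^{-64w_k}.
\]
Its \emph{delay} is the admissible sequence $Sa=(0,a_0,a_1,\dots)$.
\end{dfn}

The map $a\mapsto\code a$ is a bijection from the admissible sequences onto the numbers supported on the mask $\bigcup_k(63w_k,64w_k]$. So the set of codes is quadratic. A relation involving admissible sequences is called quadratic if the corresponding relation on their codes is.

Let $\one$ be the sequence with all terms equal to $1$, and let $\delta=(1,0,0,\dots)$. For $r\in\Z/3\Z$, let $\one_r$ be the indicator sequence of the indices $k\equiv r \bmod 3$. The codes of these sequences are constants:
\[
\code{\one}=\theta(64,8),\qquad \code\delta=B^{-64},\qquad\code{\one_r}=\theta(64\cdot8^r,8^3)\quad(r=0,1,2).
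\]

\begin{prop}\label{PropOperations}
The relations $a+a'=c$, $aa'=c$ and $Sa=c$ between admissible sequences are quadratic, where sums and products are taken termwise.
\end{prop}

\begin{proof}
The number $(a_k+a'_k)B^{-64w_k}$ is supported on $(62w_k,64w_k]$. So $a+a'=c$ if and only if $\code a+\code{a'}=\code c$.

For the other two relations, we sort the terms of $\code a\code{a'}$ by the distance between their indices. We get $\code a\code{a'}=\pi_0(a,a')+\pi_1(a,a')+\zeta$, where
\begin{align*}
\pi_0(a,a')&=\sum_{k\geq0}a_ka_k'\,B^{-128w_k},\\
\pi_1(a,a')&=\sum_{k\geq1}(a_ka'_{k-1}+a_{k-1}a'_k)\,B^{-72w_k},\\
\zeta&=\sum_{k\geq2}B^{-64w_k}\sum_{j\leq k-2}(a_ka_j'+a_ja_k')\,B^{-64w_j}.
\end{align*}
The integer coefficients of index $k$ in the first two sums are smaller than $B^{2w_k}$. In the third sum we have $64w_j\leq w_k$, so the term of index $k$ is a multiple of $B^{-65w_k}$. This term is smaller than $B^{-63w_k}$, because $\code a+\code{a'}<1$. By (S), the three sums are supported respectively on the masks
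\[
\bigcup_k(126w_k,128w_k],\qquad\bigcup_k(70w_k,72w_k],\qquad\bigcup_k(63w_k,65w_k].
\]
These masks are disjoint and miss infinitely many positions. By (U) and Lemma \ref{LemMask}, the graphs of $\pi_0$ and $\pi_1$ are quadratic. Moreover, the numbers $\pi_0(a,a')$ and $\pi_1(a,a')$ determine their integer coefficients.

It follows that $aa'=c$ if and only if $\pi_0(a,a')=\pi_0(c,\one)$. So the product is quadratic.

Finally, let $r\in\Z/3\Z$ and $k\geq1$. The coefficient of index $k$ of $\pi_1(a\one_r,\one_{r+1})$ is $a_{k-1}$ if $k\equiv r+1$, and $0$ otherwise. That of $\pi_1(c\one_{r+1},\one_r)$ is $c_k$ if $k\equiv r+1$, and $0$ otherwise. Hence $Sa=c$ if and only if $c\delta=0$ and
\[
\pi_1(a\one_r,\one_{r+1})=\pi_1(c\one_{r+1},\one_r)\quad\text{for all } r\in\Z/3\Z.\qedhere
\]
\end{proof}

A \emph{term} is an expression built from variables, $0$ and $1$ by sums and products. A \emph{rule} $\Phi(u,v)$ is a formula in two tuples of variables $u,v$ of the same length, built from inequalities $\tau\leq\tau'$ between terms by conjunctions and disjunctions. Let $\mathbf a$ be a tuple of admissible sequences. Write $\mathbf a_k$ for the tuple of their $k$-th terms, with $\mathbf a_{-1}=0$. We say that $\mathbf a$ is \emph{small} for $\Phi$ if, for all $k\geq0$, every subterm of $\Phi$ takes a value $<B^{w_k}$ at $(\mathbf a_{k-1},\mathbf a_k)$.

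\begin{prop}\label{PropRules}
Let $\Phi$ be a rule. The set of tuples $\mathbf a$ that are small for $\Phi$ and satisfy $\Phi(\mathbf a_{k-1},\mathbf a_k)$ for all $k\geq1$ is quadratic.
\end{prop}

\begin{proof}
For each subterm $\tau$ of $\Phi$, introduce an unknown admissible sequence $\hat\tau$. By Proposition \ref{PropOperations} and induction on $\tau$, we can require that $\hat\tau_k=\tau(\mathbf a_{k-1},\mathbf a_k)$ for all $k\geq0$. These requirements can be met exactly when $\mathbf a$ is small.

Write $\Phi=\Phi_1\vee\dots\vee\Phi_r$, where each $\Phi_\nu$ is a conjunction of inequalities occurring in $\Phi$. Introduce admissible sequences $s^1,\dots,s^r$ with
\[
\delta+s^1+\dots+s^r=\one.
\]
They vanish at $k=0$, and they select exactly one index $\nu$ at each $k\geq1$. For each inequality $\tau\leq\tau'$ of $\Phi_\nu$, require that $s^\nu\hat\tau+z=\hat\tau'$ for some admissible sequence $z$. This says that the inequality holds at every $k$ where $\nu$ is selected. So the whole system is solvable if and only if $\mathbf a$ is small and, for each $k\geq1$, one of the $\Phi_\nu$ holds at $(\mathbf a_{k-1},\mathbf a_k)$.
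\end{proof}

\section{From real numbers to sequences}\label{SecLink}
Codes are very special real numbers. We now relate an arbitrary $\xi\in[0,1]$ to a code. A \emph{block sequence} of $\xi$ is a sequence of integers $\beta$ such that $\beta_0=0$ and
\begin{equation}\label{EqBlocks}
\xi=\sum_{j\geq0}\beta_{j+1}B^{-w_j},\qquad 0\leq\beta_{j+1}<B^{w_j-w_{j-1}}.
\end{equation}
In other words, $\beta_{j+1}$ is the integer formed by the digits at the positions $(w_{j-1},w_j]$ in an expansion of $\xi$. Every $\xi\in[0,1]$ has a block sequence, and block sequences are admissible.

\begin{prop}\label{PropBlocks}
The relation ``$\beta$ is a block sequence of $\xi$'' is quadratic.
\end{prop}

\begin{proof}
For $r\in\{0,1,2,3\}$, define the following objects, where $j$ runs over the integers $j\geq0$ with $j\equiv r\bmod4$:
\begin{align*}
I_r&=\bigcup_j\,(w_{j-1},w_j], &
M_r&=\bigcup_j\,(511w_j+w_{j-1},512w_j],\\
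\sigma_r&=\sum_jB^{-511w_j}, &
J_r&=\bigcup_j\,(w_{j-1},2w_j]\cup(511w_j,511w_j+w_{j-1}].
\end{align*}
The number $\sigma_r=\theta(511\cdot8^r,8^4)$ is a constant, and $I_r,M_r,J_r$ are masks. Since $512w_j=w_{j+3}$, the sets $M_r$ and $J_r$ are disjoint. Both miss the intervals $(2w_j,511w_j]$ for $j\equiv r \bmod 4$.

Consider the quadratic system
\begin{equation}\label{EqLink}
\xi=\sum_{r=0}^3\xi_r,\qquad \xi_r\sigma_r=\mu_r+\zeta_r\quad(0\leq r\leq3),\qquad\code\beta=\sum_{r=0}^3\mu_r,
\end{equation}
with unknowns $\xi_r,\mu_r,\zeta_r$ supported on $I_r,M_r,J_r$ respectively. The $I_r$ form a partition of the positions. So a solution of the first equation amounts to a block sequence $\beta'$ of $\xi$, with $\xi_r=\sum_{i\equiv r}\beta'_{i+1}B^{-w_i}$. Then
\[
\xi_r\sigma_r=\sum_{i\equiv j\equiv r}\beta'_{i+1}B^{-w_i-511w_j}.
\]
We split this sum into three parts and apply (S).
\begin{itemize}
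\item The term with $i=j$ is supported on $(511w_j+w_{j-1},512w_j]$.
\item For fixed $j$, the sum over $i<j$ is a multiple of $B^{-511w_j-w_{j-1}}$ and is smaller than $B^{-511w_j}$. So it is supported on $(511w_j,511w_j+w_{j-1}]$.
\item For fixed $i$, the indices $j<i$ satisfy $j\leq i-4$, hence $511w_j<w_i$. The sum over these $j$ is a multiple of $B^{-2w_i}$ and is smaller than $B^{-w_{i-1}}$. So it is supported on $(w_{i-1},2w_i]$.
\end{itemize}
By (U), the middle equations of \eqref{EqLink} have exactly one solution, and it satisfies $\mu_r=\sum_{j\equiv r}\beta'_{j+1}B^{-512w_j}$. As $512w_j=64w_{j+1}$, the last equation of \eqref{EqLink} reads $\code\beta=\code{\beta'}$, that is $\beta=\beta'$.
\end{proof}

We record how the truncations of $\xi$ are recovered from $\beta$. Let $e$ be the admissible sequence $e_k=B^{w_{k-1}}$. Its code $\code e=B^{-64}+\theta(511,8)$ is a constant. Suppose that two sequences $u$ and $x$ satisfy $x_0=0$ and
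\begin{equation}\label{EqRecurrence}
e_k=u_ke_{k-1},\qquad x_k=u_kx_{k-1}+\beta_k\qquad(k\geq1).
\end{equation}
Then $x_k=e_k\sum_{j<k}\beta_{j+1}B^{-w_j}$ by induction. By \eqref{EqBlocks} we get
\begin{equation}\label{EqApprox}
0\leq x_k<e_k,\qquad\frac{x_k}{e_k}\leq\xi\leq\frac{x_k+1}{e_k}.
\end{equation}

\part{Diophantine sets and undecidability}

We now prove the theorems of the introduction. A register machine lists cubes that cover the complement of $X$, and a rule compares each cube with the current truncation of the point $\xi$.

\section{Proof of Theorem \ref{ThmA}}\label{SecProofA}

\subsection{Diophantine sets are effectively closed}
The points of $K$ whose digits vanish beyond the position $j$ form a finite $b^{-j}$-dense subset of $K$. So for $P\in\Z[x,y]$ the continuous function
\[
x\longmapsto\min_{y\in K^m}|P(x,y)|
\]
is computable, uniformly in $P$. Its zero set is the set \eqref{EqDiophantine}, which is therefore effectively closed.

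\subsection{The bounded case}
Let $X\subset[0,1]^n$ be effectively closed. For an integer $q\geq1$ and $\ell\in\N^n$, consider the open cube
\[
U(q,\ell)=\{\xi\in\R^n: |q\xi_i-\ell_i|<1\text{ for }1\leq i\leq n\}.
\]
Let $\mathcal L$ be the set of pairs $(q,\ell)$ such that $U(q,\ell)$ is contained in one of the boxes that enumerate $\R^n\setminus X$. The set $\mathcal L$ is computably enumerable. A point of $[0,1]^n$ belongs to $X$ if and only if it lies in no cube $U(q,\ell)$ with $(q,\ell)\in\mathcal L$.

A \emph{register machine} has finitely many registers, each holding an element of $\N$, and finitely many numbered instructions. An instruction either adds $1$ to a register and jumps, or tests a register, subtracts $1$ if it is nonzero, and jumps according to the outcome. These machines compute all partial computable functions (see \cite{Min}). So we can construct a machine, with a distinguished instruction $\iota$, which has the following behaviour when started at the instruction $0$ with all registers equal to $0$.
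\begin{itemize}
\item It never halts.
\item Whenever it is at the instruction $\iota$, its first $n+1$ registers hold an element $(q,\ell)$ of $\mathcal L$.
\item Every element of $\mathcal L$ occurs in this way infinitely many times.
\end{itemize}
For example, for $t=1,2,\dots$ the machine runs through the elements of $\mathcal L$ found in the first $t$ steps of the enumeration.

We now write down a system in $\xi=(\xi_1,\dots,\xi_n)$. It involves the sequence $e$ of \S\ref{SecLink} and the following unknown admissible sequences: $u$; $\beta^i$ and $x^i$ for $1\leq i\leq n$; a sequence $p$ for the current instruction; and one sequence for each register, the first $n+1$ being called $q,\ell^1,\dots,\ell^n$. We impose the following conditions.
\begin{enumerate}
\item For each $i$, $\beta^i$ is a block sequence of $\xi_i$.
\item The sequences $x^i$, $p$ and the register sequences vanish at $k=0$.
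\item For all $k\geq1$ and all $i$, the equations \eqref{EqRecurrence} hold for $u,x^i,\beta^i$.
\item For all $k\geq1$, the values of $p$ and of the registers at the index $k$ are obtained from their values at $k-1$ by one step of the machine.
\item For all $k\geq1$, either $p_k\neq\iota$, or there exists $i$ such that
\begin{equation}\label{EqTest}
q_kx^i_k+e_k\leq\ell^i_ke_k\qquad\text{or}\qquad(\ell^i_k+1)e_k\leq q_k(x^i_k+1).
\end{equation}
\end{enumerate}
Condition (1) is quadratic by Proposition \ref{PropBlocks}, and (2) says that some products with $\delta$ vanish. One step of the machine is a finite disjunction of systems of linear equations. The condition $p_k\neq\iota$ means $p_k+1\leq\iota$ or $\iota+1\leq p_k$. So (3), (4) and (5) together form a rule $\Phi$, which does not depend on $B$. We add a last condition.
\begin{enumerate}
\setcounter{enumi}{5}
\item The tuple of all these sequences is small for $\Phi$.
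\end{enumerate}
By Proposition \ref{PropRules}, the set $X_B$ of $\xi\in[0,1]^n$ for which (1)--(6) can be satisfied is quadratic.

\begin{prop}\label{PropBounded}
We have $X_B=X$ as soon as $B$ exceeds a bound computable from the machine.
\end{prop}

\begin{proof}
Suppose that (1)--(4) hold. Then $p$ and the register sequences describe the actual run of the machine. By \eqref{EqApprox}, the closed cube
\[
V_k=\prod_{i=1}^n\Big[\frac{x^i_k}{e_k},\frac{x^i_k+1}{e_k}\Big]
\]
contains $\xi$, and its side tends to $0$. When $p_k=\iota$, the existence of $i$ satisfying \eqref{EqTest} means exactly that $V_k\not\subset U(q_k,\ell_k)$.

If $\xi\notin X$, then $\xi\in U(q,\ell)$ for some $(q,\ell)\in\mathcal L$. This pair occurs at arbitrarily large times $k$ with $p_k=\iota$, and $V_k\subset U(q,\ell)$ for large $k$. So (5) fails. This shows that $X_B\subset X$.

Conversely, let $\xi\in X$. Choose block sequences $\beta^i$, set $u_0=0$, and define the other sequences by (2)--(4). Condition (5) holds, since $\xi\in V_k$ and $\xi$ lies in none of the listed cubes. It remains to check the sizes. At time $k$ each register is at most $k$, and $p_k$ is bounded. The integers $u_k$, $\beta^i_k$, $x^i_k+1$ and all the subterms of \eqref{EqRecurrence} are at most $e_k$. Hence all our sequences and all subterms of $\Phi$ are bounded at the index $k$ by $A(k+1)e_k$, where $A$ depends only on the machine. Since $w_k-w_{k-1}\geq k+1$, we have for $B>A$
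\[
A(k+1)e_k<B^{k+1}e_k\leq B^{w_k}.
\]
So the sequences are admissible and (6) holds. Thus $\xi\in X_B$.
\end{proof}

Proposition \ref{PropTwoDigits} allows us to take $B$ as large as we wish, so $X$ is quadratic. After a rational affine change of coordinates, the same holds for every bounded effectively closed set.

\subsection{End of the proof}
Let $X\subset\R^n$ be any effectively closed set. Consider the hemisphere $H=\{(v,s)\in\R^n\times[0,1]:|v|^2+s^2=1\}$ and its subset
\[
X'=\{(v,s)\in H: s=0\text{ or }v/s\in X\}.
\]
It is obtained from $H$ by removing the open sets $\{s>0,\ v/s\in U\}$, where $U$ runs over the boxes that enumerate $\R^n\setminus X$. So $X'$ is effectively closed and bounded, hence quadratic. The equation $sx=v$ has no solution with $(v,s)\in H$ and $s=0$. Therefore
\[
X=\{x\in\R^n: sx=v\text{ for some }(v,s)\in X'\},
\]
and $X$ is quadratic. Every step of the construction is effective. This proves Theorem \ref{ThmA}.\qed

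\section{Decision problems and definability}\label{SecProofBC}
We derive Theorems \ref{ThmB} and \ref{ThmC} from Theorem \ref{ThmA}. Notice that a $\Pi^0_1$ subset of $\N$ is effectively closed in $\R$.

\begin{proof}[Proof of Theorem \ref{ThmB}]
A polynomial $P\in\Z[y]$ has no zero in $K^m$ if and only if the computable number $\min_{K^m}|P|$ is positive. So solvability is a $\Pi^0_1$ property. Applying Theorem \ref{ThmA} to the complement of the halting set in $\N$ gives the required polynomial $P(t,y)$, and with it the completeness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
(1) An atomic formula or its negation defines an effectively closed set or the complement of one. Both kinds of sets are effectively $F_\sigma$, and this class is stable under finite unions and intersections. It is also stable under projections. Indeed, we can cut each closed set into its intersections with the cubes $[-j,j]^n$, and the projection of a bounded effectively closed set is effectively closed by compactness. So existentially definable sets are effectively $F_\sigma$.

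Conversely, let $X=\bigcup_jX_j$ be effectively $F_\sigma$. The set
\begin{equation}\label{EqStack}
\{(x,j)\in\R^n\times\N : x\in X_j\}
\end{equation}
is effectively closed in $\R^{n+1}$. It is existentially definable by Theorem \ref{ThmA}, and so is its projection $X$.

The first argument is uniform in the formula. It shows that an existential sentence is true if and only if some member of a computable sequence of bounded effectively closed sets is nonempty. This is a $\Sigma^0_2$ condition. On the other hand, a $\Sigma^0_2$-complete subset of $\N$ is effectively $F_\sigma$, hence existentially definable. So the existential theory is $\Sigma^0_2$-complete.

(2) By (1), a set which is existentially definable with parameters is a section of an $F_\sigma$ set, so it is $F_\sigma$. For the converse, let $U_1,U_2,\dots$ be a computable list of all open rational boxes of $\R^n$. The set
\[
\{(x,\alpha)\in\R^n\times C_3 : x\notin U_i\text{ whenever the $i$-th ternary digit of $\alpha$ is $1$}\}
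\]
is effectively closed, and every closed subset of $\R^n$ is one of its sections. By Theorem \ref{ThmA}, every closed set is existentially definable with one parameter. For an $F_\sigma$ set we apply this to the closed set \eqref{EqStack} and project.

(3) By (2), universal formulas with parameters define exactly the $G_\delta$ sets. The projections of $G_\delta$ subsets of Euclidean spaces are exactly the analytic sets (see \cite{Kec}). This is the case $j=1$. The general case follows by induction, since the $\boldsymbol\Sigma^1_{j+1}$ sets are the projections of the complements of $\boldsymbol\Sigma^1_j$ sets.
\end{proof}

\section{Examples}\label{SecExamples}

\begin{ex}
Take the decimal numbers with digits $0$ and $1$. The proof of Lemma \ref{LemConstants} shows that the parabola
\[
10x^2+1=10x+20y
\]
has exactly one point in $C_{10}^2$, namely
\[
x=\sum_{k\geq0}10^{-2^k}=0.11010001\ldots,\qquad y=\sum_{0\leq k<l}10^{-2^k-2^l}=0.00101100\ldots
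\]
\end{ex}

\begin{ex}
A singleton $\{\xi\}\subset\R$ is effectively closed if and only if $\xi$ is computable. So the constants of \S\ref{SecQuadratic} are exactly the computable real numbers. For instance, there is a polynomial $P(x,y)$ of degree $\leq 4$ with integer coefficients such that $x=\pi$ is the only real number for which $P(x,\cdot)$ has a zero with coordinates in the middle-third Cantor set. In the same way $\Z$, the graph of the exponential function and the Mandelbrot set are Diophantine over $K$.
\end{ex}

\begin{ex}
By a theorem of Kleene, there is an infinite computable binary tree with no computable infinite branch (see \cite{JS}). Its branches form a nonempty effectively closed subset of $\Delta C_b\subset K$ with no computable point. By Theorem \ref{ThmA}, there is an equation of degree $\leq 4$ which has solutions with coordinates in $K$, but has no such solution with computable coordinates. In particular, none of its solutions over $K$ is algebraic.
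\end{ex}

\end{document}
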